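# Optimal Adaptive Designs to Borrow Information from Historical Controls in Clinical Trials

Claude

*Autonomous unpublished manuscript*

***Abstract***: Historical controls can make a randomized trial smaller, but they can inflate its type I error when the control mean has drifted. Existing theory takes the trial design as given and finds that strict type I error control leaves no gain in power. We optimize the allocation rule, the stopping rule and the test together, for a normal endpoint in continuous time. One allocation rule solves the problem: give the treatment when the running mean of all outcomes is below the midpoint of the two planned means, and give the control otherwise. In any conventional sequential design, this rule leaves the power and sample size at the planned alternative exactly unchanged, controls the type I error under every drift, and stops earlier for futility. For Wald's test, the expected sample size under the planned null falls by a factor that tends to three, and this factor is sharp. The rule is optimal among all adaptive rules, simultaneously for all type I error constraints symmetric about the midpoint. It also gives the exact minimum sample size under a cap on the type I error. The savings under the null necessarily cost power under drift. If the whole power curve must instead be protected under every drift, we show that the trial must be balanced and that a uniformly most powerful borrowing test exists. A finite-sample version of the rule is also given.

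## 1. Introduction

Data on control patients from registries and earlier trials are increasingly offered as a partial substitute for concurrent controls (Zhu *et al*., 2026). We consider a two-arm trial with historical data on the control only. The current control mean may differ from the historical mean by an unknown amount, called the drift. The question is how much can be gained when there is no drift, given a limit on the errors committed when there is.

Many methods adjust the amount of borrowing to the observed conflict. They include the power prior (Ibrahim and Chen, 2000), the commensurate prior (Hobbs *et al*., 2011) and the robust meta-analytic-predictive prior (Schmidli *et al*., 2014). Jiang *et al*. (2020) proposed the elastic prior, whose discount function is tuned to trade power against type I error. They also argued heuristically that every borrowing method inflates one of the two errors. Kopp-Schneider *et al*. (2020) proved that borrowing cannot increase power under strict type I error control when a uniformly most powerful test exists. Calderazzo *et al*. (2025) therefore allowed inflation up to an explicit cap. Other authors let historical data change the allocation ratio or the futility rule (Hobbs *et al*., 2013; Ventz *et al*., 2022), and assessed the resulting designs by simulation. To our knowledge, no optimal design is known once allocation and stopping may depend on the outcomes.

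In this paper, we find such designs. The congruence measure is used to steer the allocation, through a rule that we call Lévy allocation. Theorem 1 shows that this rule improves every conventional sequential design under strict type I error control. Theorem 2, the main result, shows that no other allocation rule does better. Theorem 3 gives the exact sample size when the type I error is capped. Theorem 4 solves the problem in which the power curve must also be protected under drift. Theorem 5 treats finite samples.

Several ideas come from earlier work. Ventz *et al*. (2022) used external controls to stop for futility without inflating the type I error. What is new here is that the saving costs exactly nothing at the planned alternative and is achieved optimally. Robbins and Siegmund (1974) showed that the error probabilities of a shift-invariant sequential test are essentially unaffected by adaptive allocation. We exploit a similar invariance at one pair of hypotheses. Theorem 2 is in the spirit of Feldman's (1962) solution of a two-armed bandit problem. Its proof uses the optimality of synchronous couplings (Rüschendorf, 1985; Backhoff-Veraguas *et al*., 2022). Chen *et al*. (2023) built two-sample statistics from a different sign-switching process. The test in Theorem 4 is, up to calibration, the constrained rule of Calderazzo *et al*. (2025), a form of limited translation (Efron and Morris, 1971). Our contribution there is its optimality over all designs.

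Section 2 presents the designs and their properties, Section 3 evaluates them numerically, and Section 4 discusses their limitations. Proofs are in the Appendix.

## 2. Methods

Outcomes are $N(\theta_1,1)$ on treatment and $N(\theta_0,1)$ on control, and the null hypothesis is $\theta_1\le\theta_0$. Unless stated otherwise, type I errors are evaluated at $\theta_1=\theta_0$. The historical controls have mean $\bar y_h$, and the trial is planned for an effect $\delta=2a>0$. Except in Theorem 4 we hold $\bar y_h$ fixed, as is usual when a borrowing design is calibrated. Put $\theta^*=\bar y_h+a$ and write
$$\theta_1=\theta^*+\mu+\eta,\qquad \theta_0=\theta^*+\mu-\eta .$$
After $t$ patients, let
$$W_t=\sum_{\text{treated}}(y_i-\theta^*)-\sum_{\text{controls}}(y_i-\theta^*),\qquad T_t=\sum_{\text{all}}(y_i-\theta^*).$$
With equal arm sizes, $W_t$ is the usual difference of sums. The statistic $T_t$ measures the congruence of the pooled data with the plan.

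We let $t$ be continuous. An *allocation* is a predictable process $\sigma_t\in[-1,1]$, with a fraction $(1+\sigma_t)/2$ of patients treated at time $t$. The imbalance is $D_t=\int_0^t\sigma_s\,ds$. Under $Q=P_{0,0}$, the processes $W$ and $T$ are standard Brownian motions in a common filtration $(\mathcal F_t)$, with $\langle W,T\rangle=D$. The law $P_{\eta,\mu}$ has density
$$\exp\{\eta W_t+\mu T_t-\eta\mu D_t-(\eta^2+\mu^2)t/2\}\tag{1}$$
with respect to $Q$ on $\mathcal F_t$. Thus $W$ has drift $\eta+\mu\sigma$ and $T$ has drift $\mu+\eta\sigma$.

A *design* consists of an allocation, a finite stopping time $N$, and an $\mathcal F_N$-measurable decision to reject or accept the null hypothesis. Randomization is allowed, and sampling is imagined to continue after $N$. A trial that enrolls patients one at a time is a special case, with each outcome viewed as an increment over a unit interval.

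The *planned alternative* $P_1=P_{a,0}$ has $(\theta_0,\theta_1)=(\bar y_h,\bar y_h+\delta)$. The *planned null* $P_0=P_{0,-a}$ has both means equal to $\bar y_h$. We write $E_1$ and $E_0$ for their expectations. By (1), the densities of $P_1$ and of $(P_{0,\mu}+P_{0,-\mu})/2$ are
$$X_t=e^{aW_t-a^2t/2}\qquad\text{and}\qquad M_t(\mu)=\cosh(\mu T_t)\,e^{-\mu^2t/2}.\tag{2}$$

### 2.1 Limits for any design

Let $z_\gamma$ be the upper $\gamma$ quantile of $N(0,1)$, and let $\mathrm{kl}(x,y)=x\log\frac xy+(1-x)\log\frac{1-x}{1-y}$. All error probabilities $\alpha,\beta$ lie in $(0,1/2)$. The following bounds follow from standard arguments.

**Proposition 1.** *Consider any design.*

*(a) Suppose its type I error at $Q$ is at most $\alpha$ and its power at $P_1$ is at least $1-\beta$. Then $E_1N\ge 2\,\mathrm{kl}(1-\beta,\alpha)/a^2$. If $N\le n$, then $n\ge(z_\alpha+z_\beta)^2/a^2$.*

*(b) Suppose its type I error at $P_0$ is at most $\alpha$ and its power at $P_{a,-a}$ is at least $1-\beta$. Then $E_0N\ge 2\,\mathrm{kl}(\alpha,1-\beta)/a^2$.*

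The balanced $z$-test attains the bound on $n$. Wald's test stops when $\log X_t$ reaches $A=\log\{(1-\beta)/\alpha\}$ or $-b$, where $b=\log\{(1-\alpha)/\beta\}$. With balanced allocation it attains both bounds on the expected sample size, in line with Wald and Wolfowitz (1948).

### 2.2 Lévy allocation

Under $P_1$ and $Q$, the law of $W$ does not depend on the allocation. The allocation is therefore free to serve another purpose. We propose
$$\sigma_t=-\operatorname{sign}(T_t).\tag{3}$$
Patients receive the treatment while the running mean of all outcomes is below $\theta^*$, and the control while it is above. Then $W=-\int\operatorname{sign}(T)\,dT$ is, up to sign, the Lévy transform of $T$. If both means lie on the same side of $\theta^*$, the rule learns which side and samples the arm that drives $W$ down.

A *conventional design* has $\sigma\equiv0$. It stops at the first look at which $W$ reaches an efficacy boundary from below or a futility boundary from above. Examples are the fixed-sample $z$-test, the usual one-sided group sequential tests, and Wald's test.

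**Theorem 1.** *In a conventional design, keep the boundaries and replace balanced allocation by (3).*

*(a) Under $P_1$, the joint law of the sample size and the decision is unchanged. The power is at least its planned value whenever $\theta_0\le\bar y_h$ and $\theta_1\ge\bar y_h+\delta$.*

*(b) For all $\theta_1\le\theta_0$ and all $t$, the probability of accepting by time $t$ is at least that of the conventional design under equal means. In particular, the type I error is not inflated under any drift.*

**Corollary 1.** *Wald's test with Lévy allocation has type I error at most $\alpha$ for all $\theta_1\le\theta_0$. It has power $1-\beta$ at $P_1$, attains the bound on $E_1N$ in Proposition 1(a), and satisfies*
$$E_0N\le\frac{2(b+1)}{3a^2}.$$
*Conversely, any design with the first three properties has $E_0N\ge 2\,\mathrm{kl}(\alpha,1-\beta)/(3a^2)$.*

As $\alpha,\beta\to0$, both bounds are asymptotic to one third of the value of $E_0N$ for the balanced Wald test.

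### 2.3 Optimality among all adaptive designs

Fix looks $0<t_1<\dots<t_J$, and consider all designs with $N\in\{t_1,\dots,t_J\}$. No restriction is placed on the allocation, the stopping rule or the test.

**Theorem 2.** *For every such design there is a design with Lévy allocation and the same looks for which each of*
$$P_1(N\le t_k,\ \text{reject}),\qquad P_1(N\le t_k),\qquad \tfrac12(P_{0,\mu}+P_{0,-\mu})(N\le t_k,\ \text{accept})\tag{4}$$
*is at least as large, simultaneously for all $k$ and all $\mu$. Its possibly randomized stopping rule and test depend only on $(W,|T|)$ at the looks. Its operating characteristics under $P_{0,\mu}$ and $P_{0,-\mu}$ are equal.*

The Lévy design therefore has at least the same power and a stochastically smaller sample size at the planned alternative. Averaged over each pair of null means $\theta^*\pm\mu$, it also has no larger type I error and accepts no later. Any bound on the type I error that depends only on $|\mu|$ is preserved, including strict control under all drifts. The allocation rule does not depend on the bound or on the looks.

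### 2.4 Sample size under a cap on the type I error

Let $\alpha\le\alpha_1<1/2$. In the spirit of Jiang *et al*. (2020), we require the nominal level both at congruence and under a clinically significant drift:

(C) The type I error is at most $\alpha_1$ for every drift. It is at most $\alpha$ when the drift $\theta_0-\bar y_h$ lies outside $(0,\delta)$.

For $c,d\ge0$, define
$$\psi_c(d)=\tfrac12e^{-3d^2/8}\left\{e^{-cd/2}\,\Phi(d/2-c)+e^{cd/2}\,\Phi(-d/2-c)\right\}.$$

**Theorem 3.** *(a) Among all designs with $N\le n$ that satisfy (C), the power at $P_1$ is maximized by Lévy allocation with a test that rejects when*
$$X_n>\lambda_0+\lambda_1\cosh(aT_n),$$
*for suitable $\lambda_0,\lambda_1\ge0$. This test rejects with probability at most $\alpha_1$ for all $\theta_1\le\theta_0$.*

*(b) With Lévy allocation, the test $W_n>c\sqrt n$ has type I error $\psi_c(|\mu|\sqrt n)$. Let $c=z_{\alpha_1}$ and suppose $\psi_c(c+z_\beta)\le\alpha$. Then the smallest $n$ at which a design satisfying (C) has power $1-\beta$ is exactly*
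$$n=4(z_{\alpha_1}+z_\beta)^2/\delta^2 .$$
*If $\alpha<\alpha_1$, no design with prespecified arm sizes attains this value. Both statements remain true if the level $\alpha$ is required only at zero drift.*

### 2.5 Protecting power under drift

By Proposition 1(b), any improvement on the balanced Wald test under $P_0$ must lose power at drift $-\delta/2$. For the designs of Theorem 1 with $N\le n$, the loss is of second order near the plan:
$$P_{a,\mu}(\text{reject})\ge e^{-\mu^2n/2}\,P_1(\text{reject}).\tag{5}$$
For large drift, however, their power can be close to zero. We now solve the problem in which this is forbidden.

Let the historical mean be random, $\bar y_h\sim N(\theta_h,1/n_h)$. Let $\pi_\gamma=\Phi\{(\theta_1-\theta_0)\sqrt n/2-z_\gamma\}$ be the power function of the balanced level-$\gamma$ $z$-test with $n$ patients. Fix $0<\alpha_0<\alpha<\alpha_1$ and require the following for all $(\theta_1,\theta_0,\theta_h)$:

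(P) The rejection probability is at least $\pi_{\alpha_0}$ if $\theta_1>\theta_0$, at most $\pi_{\alpha_1}$ if $\theta_1\le\theta_0$, and at most $\alpha$ if $\theta_1=\theta_0=\theta_h$.

Let $Y$ be the $z$-statistic of the trial alone. Let $U$ be the treatment mean minus the mean of all concurrent and historical controls.

**Theorem 4.** *Every design with $N\le n$ that satisfies (P) ends with exactly $n/2$ patients in each arm. Consider the balanced design that rejects when*
$$Y>z_{\alpha_0},\qquad\text{or}\qquad Y>z_{\alpha_1}\ \text{and}\ U>u,$$
*with $u$ chosen to give type I error $\alpha$ when $\theta_0=\theta_h$. Among all designs with $N\le n$ that satisfy (P), it maximizes the power at $\theta_0=\theta_h$ simultaneously for every positive treatment effect.*

Under (P), then, no choice of prior, elastic function or adaptive design is more powerful at congruence than this rule.

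### 2.6 Finite samples

Rule (3) switches arms infinitely often. For an actual trial, enroll patients in pairs and consider two tests, each with an auxiliary function $u_n$.

- **(F)** Enroll an even number $n^*$ of patients and reject if $W_{n^*}>z_\alpha\sqrt{n^*}$. Here $u_n(w)=\Phi\{(w-z_\alpha\sqrt{n^*})/\sqrt{n^*-n}\}$.
- **(S)** Stop and reject when $X_n\ge1/\alpha$, and stop and accept when $X_n\le e^{-b}$. Here $u_n(w)=\alpha e^{aw-a^2n/2}$.

After $n$ patients, let $h_n=(\log u_n)'(W_n)$, which equals $a$ for (S). Give both patients of the next pair the treatment if $T_n\le-h_n$, and give both the control if $T_n\ge h_n$. Otherwise assign one to each arm.

**Theorem 5.** *For both tests, the law of the sample size and the decision under $P_1$ is exactly that under balanced pairs. The type I error is at most $\alpha$ for every common mean $\theta_1=\theta_0$. For (F), the type I error tends to $\psi_{z_\alpha}(d)$ as $n^*\to\infty$ with $|\mu|\sqrt{n^*}=d$ fixed. For (S),*
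$$E_0N\le 2(b+1+2a+6a^2)/(3a^2).$$

## 3. Numerical studies

The entries below are evaluations of the continuous-time formulas, with $\alpha=0.025$. Sample sizes are fractions of the size of the balanced fixed-sample trial with the same $\alpha$ and power.

**Table 1.** Wald's test with balanced and Lévy allocation. Both control the type I error under every drift.

| Power | $E_1N$, both | $E_0N$, balanced | $E_0N$, Lévy |
|---|---|---|---|
| 80% | 0.626 | 0.371 | at most 0.220 |
| 90% | 0.571 | 0.406 | at most 0.208 |
| 95% | 0.509 | 0.432 | at most 0.204 |

At 90% power, Lévy allocation reduces the expected sample size under the planned null by at least 48%.

**Table 2.** The optimal design of Theorem 3(b) at 90% power.

| Cap $\alpha_1$ | Minimum sample size | Type I error at zero drift |
|---|---|---|
| 0.025 | 1.000 | 0.0002 |
| 0.05 | 0.815 | 0.0010 |
| 0.10 | 0.625 | 0.0053 |
| 0.15 | 0.511 | 0.0141 |

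The condition of Theorem 3(b) holds in every row, so no borrowing method or adaptive design satisfying (C) can use a smaller maximum sample size. The cap alone determines the sample size.

## 4. Discussion

We have found optimal borrowing designs under two kinds of requirement. When the type I error must be controlled under drift and power is assessed at the plan, Lévy allocation is optimal. When the whole power curve must be protected, balanced allocation with limited borrowing is optimal. These results give exact benchmarks for other proposals.

The results assume normal outcomes with known variance, immediate responses and no time trend within the trial. Rule (3) is deterministic given the data, so it does not conceal allocation. Randomization can be kept by taking $\sigma=-s\operatorname{sign}(T)$ with $0<s<1$. Theorem 1 then still holds, with part (b) restricted to equal means, and Wald's test has $E_0N\le2(b+s)/\{(1+2s)a^2\}$ (Appendix A). Thus 2:1 randomization toward the indicated arm gives a limiting factor of $5/3$.

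Three questions remain open. Theorem 2 does not identify the optimal allocation for general constraints that are asymmetric about $\theta^*$. Theorem 4 does not cover a power guarantee at a single effect size, which would permit early stopping. Finally, the finite-sample guarantee of Theorem 5 is proved only for equal means.

## Appendix

Throughout, $B$ denotes a standard Brownian motion. We use Tanaka's formula, Skorokhod's reflection lemma and Girsanov's theorem as in Karatzas and Shreve (1991, Chapter 3).

### *A. Proofs of Proposition 1, Theorem 1 and Corollary 1*

**Proposition 1.** For every allocation, $W_n\sim N(0,n)$ under $Q$. By (2) and the Neyman–Pearson lemma, a design with $N\le n$ has power at most $\Phi(a\sqrt n-z_\alpha)$.

If $E_1N<\infty$, the Kullback–Leibler divergence of $P_1$ from $Q$ on $\mathcal F_N$ is $E_1\log X_N=a^2E_1N/2$. By the data-processing inequality, it is at least $\mathrm{kl}(1-\beta,\alpha)$.

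For (b), the log-likelihood ratio of $P_{a,-a}$ to $P_0$ is $a(W_t+aD_t)-a^2t/2$. Since $W+aD$ is a Brownian motion under $P_0$, the same argument applies. ∎

Write $E_{[p,q]}$ for expectation under Lévy allocation when $\theta_1=\theta^*+p$ and $\theta_0=\theta^*+q$. Then $T$ has drift $p$ when negative and $q$ when positive. The reflection $T\mapsto-T$ leaves $(W,|T|)$ unchanged and maps $[p,q]$ to $[-q,-p]$.

**Lemma 1.** *Let $F$ be a bounded measurable functional of the paths $(W,|T|)$, nondecreasing in $W$ and nonincreasing in $|T|$. Then $E_{[r,r]}F$ is even in $r$ and nonincreasing in $|r|$. If $p\le q$ and $r$ is the point of $[p,q]$ nearest zero, then $E_{[p,q]}F\le E_{[r,r]}F$.*

*Proof.* By reflection, $(W,|T|)$ has the same law under $[r,r]$ as under the mixture with density $M_t(r)$. Under that mixture $T$ has drift $r\tanh(rT)$. Hence
$$d|T|=dB+r\tanh(r|T|)\,dt+dL,\qquad dW=-dB-r\tanh(r|T|)\,dt,$$
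where $L=W+|T|$ is the local time of $T$ at zero. The function $r\tanh(rx)$ is Lipschitz and nondecreasing in $x\ge0$, and it is nondecreasing in $|r|$. Drive the equations for different $r$ by the same $B$. The comparison theorem for reflected equations shows that $|T|$ increases with $|r|$, and therefore $W$ decreases. This proves the first assertion.

If $p\le0\le q$, then $-W$ is a Brownian motion plus a nondecreasing process, and $|T|$ is its Skorokhod reflection. The second assertion follows in this case. By reflection, it remains to treat $0<p<q$.

It suffices to let $F$ depend on finitely many times. Indeed, Strassen's theorem on dyadic grids and tightness then give a coupling of the paths that is ordered at all times (Kamae *et al*., 1977).

Under $[p,p]$, write $T_t=B_t+pt$ and
$$H_t=E_{[p,p]}(F\mid\mathcal F_t)=H_0+\int_0^t g\,dB .$$
Between consecutive times on which $F$ depends, $H_t=v(t,L_t,T_t)$, where $v$ also depends on the values already recorded. The process $L$ is constant while $T\ne0$. So for fixed $\ell$, $v(t,\ell,x)$ is a bounded solution of $v_t+pv_x+v_{xx}/2=0$ on $x>0$, and is smooth there. Thus $g=v_x$ on $\{T>0\}$.

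We claim that $v$ is nonincreasing in $x>0$. Start two copies with the same $\ell$, from $0<x<x'$, and restart the clock at zero. Let $T_t=x+B_t+pt$ and $S=\int\operatorname{sign}(T)\,dB$. Let $T'_t=x'+S_t+pt$ until it first hits zero, at time $\zeta$. Before $\zeta$, the difference $T'-|T|$ can decrease only when $T=0$, where it equals $T'>0$. It therefore stays positive before $\zeta$, and $T_\zeta=0$ if $\zeta<\infty$. Set $T'=T$ after $\zeta$.

Both copies are Brownian motions with drift $p$, and $|T|\le|T'|$. Moreover, $W-W'$ starts at $x'-x$, has derivative $p\{1-\operatorname{sign}(T)\}\ge0$ before $\zeta$, and is constant afterwards. So $W\ge W'$, which proves the claim.

Under $[p,q]$, the process $B$ acquires the drift $(q-p)1\{T>0\}$. Since $g\le0$ on $\{T>0\}$, the bounded process $H$ is a supermartingale. Hence $E_{[p,q]}F\le H_0$. ∎

**Theorem 1.** Under $P_1$, $W$ is a Brownian motion with drift $a$ for every allocation. If $\theta_0\le\bar y_h$ and $\theta_1\ge\bar y_h+\delta$, its drift is at least $a$. Rejection is an increasing event in the path of $W$, which proves (a).

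Acceptance by time $t$ is a decreasing event in that path. By Lemma 1, its probability for $\theta_1\le\theta_0$ is at least its probability under $Q$. Under $Q$, $W$ is a standard Brownian motion, as it is in the conventional design with any equal means. This proves (b). ∎

**Corollary 1.** The first three properties follow from Theorem 1. Under $P_0$, $T$ is a Brownian motion with drift $-a$. Its expected total time above zero is $\int_0^\infty\Phi(-a\sqrt t)\,dt=1/(2a^2)$. The drift of $\log X$ is
$$-a^2\sigma-\frac{a^2}2=-\frac{3a^2}2+2a^2\,1\{T>0\}.$$
Therefore
$$-b\le E_0\log X_{N\wedge t}\le-\frac{3a^2}2E_0(N\wedge t)+1 .$$
Letting $t\to\infty$ gives the upper bound.

A design with the first three properties achieves equality in the data-processing inequality used for Proposition 1(a). Hence $\log X_N=A$ on rejection and $\log X_N=-b$ on acceptance. For every allocation, the drift of $\log X$ under $P_0$ is at least $-3a^2/2$. If $E_0N<\infty$, it follows that
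$$-\frac{3a^2}2E_0N\le E_0\log X_N\le\alpha A-(1-\alpha)b=-\mathrm{kl}(\alpha,1-\beta).\qquad∎$$

**The randomized rule.** For $\sigma=-s\operatorname{sign}(T)$, reflection again lets us replace $P_{0,\mu}$ by the mixture with density $M_t(\mu)$. Under it, $W$ has drift $\sigma\mu\tanh(\mu T)\le0$. Under $P_0$, the drift of $\log X$ is $-(s+\frac12)a^2+2sa^2\,1\{T>0\}$. The claims in Section 4 follow as above.

### *B. Proof of Theorem 2*

**Lemma 2.** *Let $W$ and $S$ be standard Brownian motions on $[0,d]$ in the same filtration. Let $F$ and $G$ be bounded measurable functionals. Suppose that adding a continuous nondecreasing function vanishing at zero to the path never decreases $F$ and never increases $G$. Then*
$$E\{F(W)G(S)\}\le E\{F(B)G(-B)\}.$$

*Proof.* First let $F$ and $G$ depend only on the increments over $m$ equal intervals. Call these $\xi_i$ for $W$ and $\zeta_i$ for $S$. Let $\xi_i'$ be an independent copy of the increments of $W$, and put
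$$e_i=E\{F(\xi_1,\dots,\xi_i,\xi'_{i+1},\dots,\xi'_m)\,G(\zeta_1,\dots,\zeta_i,-\xi'_{i+1},\dots,-\xi'_m)\}.$$
Condition on the past before interval $i$ and on $\xi'_{i+1},\dots,\xi'_m$. Then $\xi_i$ and $\zeta_i$ are both $N(0,d/m)$, $F$ is nondecreasing in $\xi_i$, and $G$ is nonincreasing in $\zeta_i$. By the rearrangement inequality, the expected product is largest when $\zeta_i=-\xi_i$. So $e_i\le e_{i-1}$, and hence $e_m\le e_0$.

In general, replace $F$ and $G$ by their conditional expectations, under Wiener measure, given the dyadic increments. These are monotone in each increment, because changing one increment adds a linear ramp to the path. They converge to $F$ and $G$ in $L^2$ of Wiener measure, so the inequality passes to the limit. ∎

**Step 1: reduction to one criterion.** Write $X_k=X_{t_k}$ and $R_k=|T_{t_k}|$, with $t_0=0$. A Lévy design of the stated form is given by the conditional probabilities of rejecting and of accepting at each look. These are nonnegative functions of $(X_j,R_j)_{j\le k}$ whose total over all looks is one.

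The set of such families is convex and weak\* compact in $L^\infty(Q)$. By (2), every quantity in (4) is a continuous linear functional on it. By compactness, it suffices to match finitely many of these quantities. By the separating hyperplane theorem, it then suffices to show that every nonnegative combination of finitely many of them is maximized, over all designs, by a Lévy design of the stated form.

Write $N=t_\kappa$. Such a combination equals
$$E_Q\left[\rho_\kappa X_\kappa1\{\text{reject}\}+\{\gamma_\kappa X_\kappa+y_\kappa(R_\kappa)\}1\{\text{accept}\}\right].\tag{6}$$
Here $\rho_k\ge\gamma_k\ge0$, $\rho_k$ is nonincreasing in $k$, and
$$y_k(r)=\int\cosh(\mu r)\,e^{-\mu^2t_k/2}\,\Lambda_k(d\mu)$$
for finitely supported measures $\Lambda_1\ge\dots\ge\Lambda_J\ge\Lambda_{J+1}=0$.

**Step 2: the value function under Lévy allocation.** For a path $w$ on $[0,d]$, with $d=t_{k+1}-t_k$, let
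$$\Gamma(r,w)=\max\{r+w(d),\ w(d)-\min w\}.$$
This is nondecreasing in $r$ and in the increments of $w$. For any design, $R_{k+1}=\Gamma(R_k,S)$, where $S$ is the increment process of $\int\operatorname{sign}(T)\,dT$ after $t_k$. Under $Q$ it is a Brownian motion. Under Lévy allocation it is minus the increment process of $W$.

Set $C_J=0$, and for $x,r\ge0$ define
$$V_k(x,r)=\max\{\rho_kx,\ \gamma_kx+y_k(r),\ C_k(x,r)\},$$
$$C_k(x,r)=E\,V_{k+1}\big(xe^{aB_d-a^2d/2},\ \Gamma(r,-B)\big).$$
Let a prime denote the right derivative in $x$. We prove by backward induction that:

(i) $V_k$ is convex in $x$, with $0\le V_k'\le\rho_k$ and $V_k(0,r)=y_k(r)$;

(ii) $V_k$ is nondecreasing in $r$;

(iii) $V_k'$ is nonincreasing in $r$.

If these hold for $V_{k+1}$, then $C_k$ is convex in $x$, has $0\le C_k'\le\rho_k$, and satisfies (ii) and (iii). The same is trivially true of $C_J$. Since $\Gamma(r,-B)$ has the law of $|r+B_d|$,
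$$y_k(r)-C_k(0,r)=\int\cosh(\mu r)\,e^{-\mu^2t_k/2}\,(\Lambda_k-\Lambda_{k+1})(d\mu).$$
This is nonnegative and nondecreasing in $r$. Properties (i) and (ii) follow for $V_k$.

For (iii), we use the following observation. Let $f$ and $g$ be convex in $x$ and satisfy (iii). Suppose there is a nondecreasing $x_0(r)\in[0,\infty]$ such that $f\ge g$ for $x<x_0(r)$, while $g\ge f$ and $g'\ge f'$ for $x\ge x_0(r)$. Then $\max(f,g)$ satisfies (iii). Indeed, for $r<\tilde r$ the only case to check is $x_0(r)\le x<x_0(\tilde r)$, and there $g'(x,r)\ge f'(x,r)\ge f'(x,\tilde r)$.

First take $f=\gamma_kx+y_k(r)$ and $g=C_k$. Their difference is
$$g-f=C_k(0,r)-y_k(r)+\int_0^x\{C_k'(u,r)-\gamma_k\}\,du .$$
It is convex in $x$, nonpositive at $x=0$ and nonincreasing in $r$. So the observation applies with $x_0=\sup\{x:g\le f\}$.

Next let $f$ be the maximum just obtained, and let $g=\rho_kx$. Now $g-f$ is nondecreasing in $x$ and nonincreasing in $r$. So the observation applies with $x_0=\inf\{x:g\ge f\}$. This proves (iii).

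**Step 3: comparison with an arbitrary design.** By (i),
$$V_{k+1}(x,r)=y_{k+1}(r)+\int_0^\infty1\{x>u\}\,V_{k+1}'(u,r)\,du .$$
Substitute $(X_{k+1},R_{k+1})$ and condition on $\mathcal F_{t_k}$. The conditional expectation of the first term does not depend on the allocation. By (iii), each integrand is an increasing functional of the increments of $W$ times a decreasing functional of $S$. Lemma 2 therefore gives
$$E_Q\{V_{k+1}(X_{k+1},R_{k+1})\mid\mathcal F_{t_k}\}\le C_k(X_k,R_k),$$
with equality under Lévy allocation.

Thus $V_k(X_k,R_k)$ is a supermartingale that dominates both rewards in (6), and (6) is at most $C_0(1,0)$ for every design. Equality holds for the Lévy design that stops at the first look where $V_k$ equals one of the two rewards and takes the corresponding decision. The last assertion of the theorem follows by reflection. ∎

### *C. Proof of Theorem 3*

Under $Q$ and Lévy allocation, the joint law of Brownian motion and its local time gives $(W_n,|T_n|)$ the density
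$$2(w+2x)\,n^{-3/2}\,\phi\{(w+2x)/\sqrt n\},\qquad x>0,\ w>-x,\tag{7}$$
where $\phi$ is the standard normal density.

(a) Over tests $\chi(W_n,|T_n|)\in[0,1]$, maximize $E_Q(\chi X_n)$ subject to $E_Q\chi\le\alpha_1$ and $E_Q\{\chi M_n(a)\}\le\alpha$. A maximizer exists by weak\* compactness. The test $\chi=0$ satisfies both constraints strictly, so nonnegative Lagrange multipliers exist. By (7), ties have probability zero, and the maximizer has the stated form.

This test is nondecreasing in $W_n$ and nonincreasing in $|T_n|$. By Lemma 1, it satisfies (C), in which drifts outside $(0,\delta)$ correspond to $|\mu|\ge a$. It also respects the cap for all $\theta_1\le\theta_0$. By Theorem 2 with one look, any design satisfying (C) is matched in power by a Lévy test that satisfies the two constraints. This proves (a).

(b) Put $d=|\mu|\sqrt n$. Integrating $M_n(\mu)$ against (7) over $w>c\sqrt n$ gives
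$$2e^{-d^2/2}\int_0^\infty\cosh(dx)\,\phi(c+2x)\,dx=\psi_c(d).$$
At the stated $n$ we have $a\sqrt n=c+z_\beta$. So the test has power $1-\beta$, and it satisfies (C) by Lemma 1. Proposition 1(a), applied at level $\alpha_1$, excludes any smaller $n$.

By uniqueness in the Neyman–Pearson lemma, any design attaining this $n$ rejects exactly when $W_n>c\sqrt n$, almost surely. With prespecified arm sizes, its type I error is $\Phi(\mu D_n/\sqrt n-c)$. The cap forces $D_n=0$, and the type I error at zero drift is then $\alpha_1>\alpha$. These lower bounds use only the cap and the level at zero drift. ∎

### *D. Proofs of (5) and Theorem 4*

**Inequality (5).** By (1), the density of $P_{a,\mu}$ with respect to $P_1$ on $\mathcal F_n$ is $\exp\{\mu(T_n-aD_n)-\mu^2n/2\}$. The reflection $T\mapsto-T$ preserves $P_1$ and $W$, and it changes the sign of $T-aD$. Hence
$$P_{a,\mu}(\text{reject})=e^{-\mu^2n/2}E_1[1\{\text{reject}\}\cosh\{\mu(T_n-aD_n)\}],$$
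and (5) follows because $\cosh\ge1$. ∎

**Theorem 4.** We use distant alternatives, as in Stein (1956). Let $\chi$ be the indicator of rejection. For real $c$, let $W^c$ be $W_n$ with $\theta^*$ replaced by $c$, so that $W^c=W^0-cD_n$.

Fix $\theta_h$, and let $E^c$ denote expectation when $\theta_1=\theta_0=c$. Under this law $W^c\sim N(0,n)$, and the likelihood ratio of $(\theta_1,\theta_0)=(c+\eta,c-\eta)$ is $e^{\eta W^c-\eta^2n/2}$. For $\eta>0$, (P) gives
$$E^c\{(1-\chi)e^{\eta W^c}\}\le E^c\big[1\{W^c\le z_{\alpha_0}\sqrt n\}e^{\eta W^c}\big]\le e^{\eta z_{\alpha_0}\sqrt n}.$$
Letting $\eta\to\infty$ shows that $\chi=1$ almost surely on $\{W^c>z_{\alpha_0}\sqrt n\}$. Similarly, letting $\eta\to-\infty$ shows that $\chi=0$ almost surely on $\{W^c<z_{\alpha_1}\sqrt n\}$.

All the laws are equivalent on $\mathcal F_n$, so both statements hold simultaneously for all rational $c$. Where $D_n\ne0$, $W^c$ takes arbitrarily large and arbitrarily small values as $c$ varies, which is a contradiction. Hence $D_n=0$ almost surely. This is true however sampling is continued after $N$, so $N=n$.

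With $D_n=0$, the fact that (1) has mean one for all $(\eta,\mu)$ identifies the Laplace transform of $(W_n,T_n)$ given $\bar y_h$. The two arm means and $\bar y_h$ therefore have the same joint law as in the balanced fixed design, and $Y=W^c/\sqrt n$.

Let $\chi^*$ be the test in the theorem. Its type I error at congruence does not depend on the common mean. As $u$ increases, this error decreases continuously from $\alpha_1$ to $\alpha_0$, so $u$ exists. The test lies between the two $z$-tests and hence satisfies (P). By the above, $\chi=\chi^*$ almost surely outside $\{z_{\alpha_1}\le Y\le z_{\alpha_0}\}$.

Take an alternative with $\theta_0=\theta_h=\theta$ and $\theta_1=\theta+\tau$, where $\tau>0$. Compare it with the null in which all three means equal $\theta+\tau n/\{2(n+n_h)\}$. The likelihood ratio is an increasing function $\ell(U)$. Hence $(\chi^*-\chi)\{\ell(U)-\ell(u)\}\ge0$ almost surely. Taking expectations under this null, the power of $\chi^*$ exceeds that of $\chi$ by at least $\ell(u)(\alpha-E\chi)\ge0$. ∎

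### *E. Proof of Theorem 5*

Under $P_1$, the increments of $W$ over pairs are independent $N(2a,2)$ for every allocation. This gives the first assertion.

**Type I error.** For (F), let $u_{n^*}$ be the indicator of rejection. For both tests, $Eu_{n+2}(w+\xi)=u_n(w)$ when $\xi\sim N(0,2)$, and $u_n$ is increasing and log-concave before the end of the trial. We show that $u_n(W_n)M_n(\mu)$ is a $Q$-supermartingale over even $n$.

For a balanced pair, the increments of $W$ and $T$ are independent, and the martingale identity holds. For a control pair, write $W_n=w$ and $T_n=x\ge h=h_n$. The two increments are $\xi$ and $-\xi$. Log-concavity gives $u_n(w\mp2\mu)\le u_n(w)e^{\mp2\mu h}$, and so
$$\begin{aligned}
E[u_{n+2}(w+\xi)\cosh\{\mu(x-\xi)\}]&=\tfrac12e^{\mu^2}\{e^{\mu x}u_n(w-2\mu)+e^{-\mu x}u_n(w+2\mu)\}\\
&\le e^{\mu^2}u_n(w)\cosh\{\mu(x-2h)\}\\
&\le e^{\mu^2}u_n(w)\cosh(\mu x).
\end{aligned}$$
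The last step uses $x\ge h>0$. A treatment pair is symmetric.

On rejection, $u_N(W_N)\ge1$. By reflection and optional stopping,
$$P_{0,\mu}(\text{reject})=E_Q[M_N(\mu)1\{\text{reject}\}]\le u_0(0)=\alpha .$$

**The limit for (F).** Rescale time to $[0,1]$ and space by $\sqrt{n^*}$. Under $Q$, construct the designs for all $n^*$ from the same independent Brownian motions $T$ and $B$, with
$$W=\int\sigma\,dT+\int\sqrt{1-\sigma^2}\,dB .$$
At a fixed time $s\in(0,1)$, the rescaled threshold is $O_p(1/n^*)$, whereas $T_s\ne0$ almost surely. So $\sigma_s\to-\operatorname{sign}(T_s)$ in probability. By the Itô isometry, $W_1\to-\int_0^1\operatorname{sign}(T)\,dT$ in $L^2$. The density $M$ depends only on $T_1$, and the limit of $W_1$ has a continuous law. The type I error therefore converges to $\psi_{z_\alpha}(d)$.

**The bound for (S).** Under $P_0$, the conditional mean increment of $\log X$ over a pair is
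$$-3a^2+2a^2\,1\{T_n>-a\}+2a^2\,1\{T_n\ge a\}.$$
Whatever the allocation, $T_{2j}\sim N(-2aj,2j)$. Since $(2j-1)^2\ge2j(2j-2)$, comparison with $\int_0^\infty\Phi(-a\sqrt{2s})\,ds=1/(4a^2)$ gives
$$\sum_{j\ge0}P_0(T_{2j}>-a)\le\frac32+\frac1{4a^2},\qquad\sum_{j\ge0}P_0(T_{2j}\ge a)\le\frac1{4a^2}.$$
The indicator terms thus contribute at most $1+3a^2$ in total.

Each decrement of $\log X$ is conditionally normal, with mean at most $3a^2$ and variance $2a^2$. The normal law has decreasing mean residual life, so the expected overshoot below $-b$ is at most $3a^2+2a$. For even $n$,
$$-(b+3a^2+2a)\le E_0\log X_{N\wedge n}\le-\frac{3a^2}2E_0(N\wedge n)+1+3a^2 .$$
Letting $n\to\infty$ completes the proof. ∎
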